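\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\cI{\mathcal{I}}
\newcommand\cM{\mathcal{M}}
\newcommand\cR{\mathcal{R}}
\newcommand\cW{\mathcal{W}}
\newcommand\WO{\mathring{W}}
\newcommand\loc{\mathrm{loc}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\mysection}[1]{\section{#1}\setcounter{equation}{0}}
\numberwithin{equation}{section}

\begin{document}

\title[Elliptic equations with large critical coefficients]
{Sharp $W^{2}_{p}$-estimates for elliptic equations with large
critical coefficients}
\author{Claude}
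\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $(\lambda+c)u-a^{ij}D_{ij}u-b^{i}D_{i}u=f$ in
$W^{2}_{p}$, $1<p<d$, in bounded $C^{1,1}$-domains and in the whole
space. For $a$ almost in VMO and $b\in L_{d}$ we bound the solution
operator by $N\exp(N\|b\|_{L_{d}}^{d})$, with $N$ independent of $b$,
and we show that this growth is attained. The bound follows from a
solvability theorem in which $b$ and the oscillation of $a$ have to be
small only on balls avoiding a closed set with logarithmic covering
numbers. In particular, they may be large on arbitrarily small scales.
The coefficient $c\geq0$ can be any multiplier from $W^{2}_{p}$ to $L_{p}$.
\end{abstract}

\maketitle

\mysection{Introduction}

Fix $d\geq2$ and $p\in(1,d)$, and let $G$ be either a bounded domain of
class $C^{1,1}$ in $\bR^{d}$ or $\bR^{d}$ itself. This article is about
the uniformly elliptic equation
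\begin{equation}\label{eq}
(\lambda+c)u-Lu=f\quad\text{in } G,\qquad
Lu=a^{ij}(x)D_{ij}u+b^{i}(x)D_{i}u .
\end{equation}
Here $c=c(x)\geq0$, $\lambda\geq0$, and $\lambda>0$ if $G=\bR^{d}$. We take
$f\in L_{p}(G)$ and look for $u$ in $\WO^{2}_{p}(G)$, the space of
$W^{2}_{p}(G)$-functions vanishing on $\partial G$.

N.V. Krylov in \cite{Kr21} (2021) proved that \eqref{eq} is uniquely
solvable if $a$ is almost in VMO, $b\in L_{d}$, and $c\in L_{q}$, where
either $d/2<q<d$, $p\leq q$, or $q=d/2>p$. His constant depends on the
levels above which $b$ and $c$ have small norms, and these levels are
not controlled by $\|b\|_{L_{d}}$ and $\|c\|_{L_{q}}$. We prove that in
this setting, for bounded $G$,
\begin{equation}\label{intro}
\|u\|_{W^{2}_{p}(G)}\leq N\big(1+\|c\|_{L_{q}}\big)
\exp\big(N\|b\|^{d}_{L_{d}}\big)\|f\|_{L_{p}(G)},
\end{equation}
where $N$ is independent of $b$, $c$, and $\lambda$. The exponential is
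optimal up to the value of $N$. So the second derivatives obey the same
law as $\sup|u|$ does in Aleksandrov's estimate. There is a similar
result in the whole space.

Estimate \eqref{intro} is a special case of Theorem \ref{main}, which also
enlarges the class of solvable equations. For example, it allows
$|Da|+|b|\leq\beta/|x|$ with any $\beta$, provided that $Da$ and $b$ are
supported in a family of dyadic layers around the origin of zero upper
Banach density. This density condition turns out to be necessary as well
(Theorem \ref{sharp}).

The closest result we know is in the sequel \cite{Kr22} (2022) to
\cite{Kr21}. There $d\geq3$, and $b$ has a small Morrey norm on balls of
radius at most $R_{0}$, with a power of summability exceeding some
$d_{0}>d/2$. The coefficient $c$ satisfies a similar smallness condition
or belongs to $L_{q}$, $q>d/2$, and the constants depend on $R_{0}$. For
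$p<d$ we remove the restriction involving $d_{0}$ and the smallness of
$c$. The latter confirms a guess made in the introduction of
\cite{Kr22}. We also replace smallness on all small scales by the weaker
Assumption \ref{ass}.

H. Kim, T. Phan, and T.-P. Tsai in \cite{KPT} (2023) treat
$a^{ij}=\delta^{ij}$ and drifts in weak $L_{d}$ that are sums of a field
with nonnegative divergence and a field which is small on small scales.
Their constants again depend on the scale.

Estimates involving only the norms of the coefficients are known for
quantities of lower order. For $b\in L_{d}$, M.V. Safonov in \cite{Sa}
(2010) proved the Harnack inequality. Bounds for $\sup|u|$ and for the
resolvent in $L_{p}$, with $p$ close to $d$, are collected in
\cite{Kr20}, where it is pointed out that the estimate of $D^{2}u$ given
there depends on more than the norm of $b$. For equations in divergence
form see M. Mourgoglou \cite{Mo} and G. Sakellaris \cite{Sk}.

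Very recently T. Lan in \cite{La} (2026) obtained $W^{1}_{p}$-estimates
with constants $N\exp(N\|Da\|^{s}_{L_{d,s}})$, $1\leq s<\infty$, for
divergence form systems without lower-order terms, and proved that they
are sharp. Our Theorem \ref{norms} contains a nondivergence counterpart
for scalar equations and $s\geq d$. The methods are different: \cite{La}
relies on Wolff potentials and we rely on the maximum principle.

Several ingredients of the proof are borrowed. Comparison with constant
coefficients by compactness goes back to \cite{AL} and \cite{Ca}. The use
of thin spherical layers on which the drift is small is in the spirit of
\cite{Sa}. The localization in Section \ref{s6} follows the scheme of
\cite{Kr21}, and our examples are modifications of a nonuniqueness
example in \cite{Kr22}. Multipliers as coefficients are the subject of
\cite{MS}. The new point is that each dyadic layer containing $n$
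exceptional points costs only a factor $e^{Nn}$ in the bounds for the
Green's function and for the oscillation of solutions.

We write $B_{r}(x)$ for the open ball of radius $r$ centered at $x$,
$B_{r}=B_{r}(0)$, $(f)_{B}$ for the average of $f$ over $B$, and
$p'=p/(p-1)$. Unless stated otherwise, constants $N$ depend only on $d$,
$p$, and the ellipticity constant $\delta$.

\mysection{Main results}

The coefficients are measurable on $\bR^{d}$, and the matrices $a(x)$ are
symmetric with eigenvalues in $[\delta,\delta^{-1}]$, where
$\delta\in(0,1]$. Let $r_{G}$ be a number such that every point of
$\partial G$ can be touched by balls of radius $r_{G}$ from inside and
from outside ($r_{G}=\infty$ if $G=\bR^{d}$). Set
$$
\ell=\min(\lambda^{-1/2},\diam G),\qquad
\|u\|_{*}=\sum_{k=0}^{2}\ell^{k-2}\|D^{k}u\|_{L_{p}(G)},
$$
and let $[c]\in[0,\infty]$ be the best constant in
$$
\|cu\|_{L_{p}(G)}\leq[c]\,\|u\|_{*},\qquad u\in\WO^{2}_{p}(G).
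$$

\begin{definition}
A ball $B$ is \emph{$\theta$-regular} for $(a,b)$ if
$$
a^{\#}(B'):=|B'|^{-2}\int_{B'}\int_{B'}|a(y)-a(z)|\,dydz\leq\theta
$$
for all balls $B'\subset B$, and
$\|\,|b|\phi\|_{L_{p}}\leq\theta\|D\phi\|_{L_{p}}$ for all
$\phi\in C^{\infty}_{0}(B)$.
\end{definition}

This notion is scale invariant and is inherited by smaller balls.

\begin{assumption}[$\theta,K$]\label{ass}
We have $K\geq1$, and there is a closed set $Z\subset\bR^{d}$ such that

(i) every ball of radius at most $\ell$ disjoint from $Z$ is
$\theta$-regular;

(ii) for $x\in\bR^{d}$ and $0<r\leq R\leq\ell$ the set $Z\cap B_{R}(x)$
can be covered by at most $K+\theta\log_{2}(R/r)$ balls of radius $r$.
\end{assumption}

\begin{theorem}\label{main}
There exist $\theta>0$ and $N$, depending only on $d,\delta,p$, with the
following property. If Assumption \ref{ass} $(\theta,K)$ holds, $c\geq0$,
and $[c]<\infty$, then $\lambda+c-L$ is an isomorphism of
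$\WO^{2}_{p}(G)$ onto $L_{p}(G)$, and
\begin{equation}\label{est}
\|u\|_{*}\leq(1+[c])\exp\big(NK+N(\ell/r_{G})^{d}\big)
\|(\lambda+c)u-Lu\|_{L_{p}(G)}.
\end{equation}
\end{theorem}

The condition $[c]<\infty$ is necessary for the operator to be bounded.
From now on, in this section, $\theta$ is the number from Theorem
\ref{main}. By $L_{d,s}$ we denote the Lorentz space on $\bR^{d}$, so that
$L_{d,d}=L_{d}$.

\begin{theorem}\label{norms}
Let $s\in[d,\infty)$, $r_{0}\in(0,\infty]$, $a=a'+a''$, and $b=b'+b''$.
Suppose that all balls of radius at most $r_{0}$ are $(\theta/2)$-regular
for $(a',b')$ and that $g:=|Da''|+|b''|\in L_{d,s}$. Then Assumption
\ref{ass} $(\theta,K)$ holds with
$$
K=N(d,\delta,p,s)\big(1+(\ell/r_{0})^{d}+\|g\|^{s}_{L_{d,s}}\big).
$$
\end{theorem}

\begin{remark}
In the setting of \cite{Kr21} take $a''=0$, $b'=0$, and $s=d$. By
embedding theorems $[c]\leq N\ell^{2-d/q}\|c\|_{L_{q}}$, where $N$ depends
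on $d,p,q$, and an upper bound for $\ell/r_{G}$. This gives \eqref{intro}
with $N=N(d,\delta,p,q,r_{0},G)$. For $G=\bR^{d}$ we get
$$
\|D^{2}u\|_{L_{p}}+\sqrt\lambda\|Du\|_{L_{p}}+\lambda\|u\|_{L_{p}}
\leq N(1+\|c\|_{L_{q}})\exp\big(N\|b\|^{d}_{L_{d}}\big)\|f\|_{L_{p}},
$$
where $N$ also depends on a lower bound for $\lambda$. If $r_{0}=\infty$
and $q=d/2$, the same $N$ serves all $\lambda>0$.

The Morrey conditions of \cite{Kr22} make small balls regular and give
$[c]<\infty$, as is shown in Section 3 there. So for $p<d$ they are
covered, up to the values of the small constants. By Hardy's inequality
we can also take $c=\gamma(x)/|x|^{2}$ with any bounded $\gamma\geq0$ if
$p<d/2$, which is the guess mentioned in the introduction. If $p<2$, we
can take $|b|=\beta/|(x^{1},x^{2})|$ with small $\beta$. For $d\geq4$ this
drift is not locally in $L_{d/2}$.
\end{remark}

For a set $J$ of positive integers let $E_{J}$ be the union of the layers
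$\{2^{-k}\leq|x|<2^{1-k}\}$, $k\in J$. The upper Banach density of $J$ is
$$
\lim_{n\to\infty}n^{-1}\sup_{m}\#\big(J\cap(m,m+n]\big).
$$

\begin{theorem}\label{sharp}
(i) Let $a^{ij}=\delta^{ij}$, $c=0$, and $s\in[d,\infty)$. For any $G$,
$\lambda$, and integer $n\geq1$ there exist a bounded $b$ and a nonzero
$u\in\WO^{2}_{p}(G)$ such that, with $N=N(d,p,s)$,
$$
\|b\|^{s}_{L_{d,s}}\leq Nn,\qquad\|b\|_{L_{d,\infty}}\leq N,\qquad
N\|D^{2}u\|_{L_{p}(G)}\geq2^{nd/p}\|\lambda u-Lu\|_{L_{p}(G)}.
$$

(ii) Let $G=B_{1}$, $\lambda=0$, and $c=0$. The set $J$ has zero upper
Banach density if and only if for every $\beta>0$ there is a constant $C$
such that $\|u\|_{W^{2}_{p}(G)}\leq C\|Lu\|_{L_{p}(G)}$ for all
$u\in\WO^{2}_{p}(G)$ and all $L$ with
$|Da|+|b|\leq\beta|x|^{-1}I_{E_{J}}$. If the density is zero, all such
$L$ satisfy Assumption \ref{ass}.
\end{theorem}

By (i), the exponential growth in $K$ and the power $s$ in Theorem
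\ref{norms} are optimal, and there is no estimate in terms of
$\|b\|_{L_{d,\infty}}$. By (ii), the coefficient of the logarithm in
Assumption \ref{ass} cannot be arbitrary (see the end of the proof). For
$s<d$ we only get the power $d$, by embedding into $L_{d}$, and we do not
claim that it is optimal. For $p\geq d$ and general $b\in L_{d}$ the
operator $L$ does not map $W^{2}_{p}$ into $L_{p}$.

\mysection{Estimates in regular balls}\label{s3}

From here up to and including Theorem \ref{resolvent} we assume that $a$ is
Lipschitz continuous and $b$ is bounded. No constant $N$ depends on this.
All assertions in this part are meant for $\theta$, and later
$\varepsilon$, sufficiently small depending only on $d,\delta,p$. The
constants $N$ do not depend on $\theta$ and $\varepsilon$.

We freely use the classical theory (see Chapter 9 of \cite{GT}). Let
$\Omega$ be a bounded open set with the exterior ball property and
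$f\in L_{d}(\Omega)$. Then the problem $-Lu=f$, $u|_{\partial\Omega}=0$,
has a unique solution in $W^{2}_{d,\loc}(\Omega)\cap C(\bar\Omega)$, and
it is of class $W^{2}_{d}$ up to any $C^{1,1}$ portion of the boundary. We
extend it by zero and call it $\cR_{\Omega}f$. The same is true with a
bounded nonnegative zeroth-order term, and the maximum principle and
Aleksandrov's estimate hold. We need two more known results.

\smallskip
(A) (\cite[Theorem 8]{DK}; see also \cite[Lemma 2.2]{Kr21}.) There is
$\theta_{0}=\theta_{0}(d,\delta,p)>0$ such that, if
$a^{\#}(B)\leq\theta_{0}$ for all balls $B$ and $U$ is a bounded
$C^{1,1}$-domain, then for $v\in\WO^{2}_{p}(U)$
$$
\|v\|_{W^{2}_{p}(U)}\leq N(d,\delta,p,U)
\big(\|a^{ij}D_{ij}v\|_{L_{p}(U)}+\|v\|_{L_{p}(U)}\big).
$$

(B) (\cite{CF}, applied to $gI_{B}$.) Set $\sigma=(p+d)/2$. Let $B$ be a
ball of radius $r$, $g\geq0$, and $t(g^{\sigma})_{B'}^{1/\sigma}\leq\eta$
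for every ball $B'$ of radius $t\leq r$ meeting $B$. Then
$\|g\phi\|_{L_{p}}\leq N\eta\|D\phi\|_{L_{p}}$ for
$\phi\in C^{\infty}_{0}(B)$.
\smallskip

Call a ball \emph{good} if it is $\theta$-regular and its radius is at most
$\theta r_{G}$. For open $U\subset\bR^{d}$ let $\cW(U)$ be the set of
continuous functions on $U$ that vanish on $U\setminus G$ and belong to
$W^{2}_{d}(G\cap B)$ for every ball $B\Subset U$. For such functions
equations are understood in $U\cap G$. Taking $G=\bR^{d}$ gives interior
statements.

\begin{lemma}\label{local}
Let $B=B_{r}(x)$ be good, $u\in\cW(B)$, and
$F=\|Lu\|_{L_{p}(G\cap B)}+r^{d/p-2}(|u|)_{B}$. Then
$$
\sum_{k=0}^{2}r^{k-2}\|D^{k}u\|_{L_{p}(G\cap B_{r/2}(x))}\leq NF,\qquad
\|\,|b|\,|Du|\,\|_{L_{p}(G\cap B_{r/2}(x))}\leq N\theta F.
$$
\end{lemma}

Proof. We may take $B=B_{1}$. Let $\zeta\in C^{\infty}_{0}(B_{7/8})$,
$0\leq\zeta\leq1$, $\zeta=1$ in $B_{3/4}$, and put
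$\tilde a=\zeta a+(1-\zeta)(a)_{B}$. For a ball $B'$ of radius $t$ we have
$\tilde a^{\#}(B')\leq N\theta t^{-d}$, and also
$\tilde a^{\#}(B')\leq\theta+Nt$ if $t\leq1/16$. Hence
$\tilde a^{\#}(B')\leq N\theta^{1/(d+1)}$ for all $B'$.

Let $v\in\WO^{2}_{p}(G)$ vanish outside $B_{3/4}$. If $\partial G$ meets
$B$, then near $B$ it is the graph of a function whose first and second
derivatives are bounded by $N\theta$, and we flatten it. This multiplies
the bound for the mean oscillation of $\tilde a$ by $N$ and produces errors
bounded by $N\theta(|D^{2}v|+|Dv|)$. Extending $Dv$ by reflection, cutting
it off inside $B$, and using that $B$ is regular, we get
\begin{equation}\label{bDv}
\|\,|b|\,|Dv|\,\|_{L_{p}(G)}\leq N\theta\|v\|_{W^{2}_{p}(G)}.
\end{equation}
Odd reflection and the Gagliardo--Nirenberg inequality give, for
$\eta\in(0,1)$ and some $\gamma=\gamma(d,p)$,
\begin{equation}\label{GN}
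\|v\|_{W^{1}_{p}(G)}\leq\eta\|v\|_{W^{2}_{p}(G)}
+N\eta^{-\gamma}\|v\|_{L_{1}(G)}.
\end{equation}
Apply (A) to $\tilde a$ in a fixed smooth domain, either a ball or one
with a large flat piece of boundary. With \eqref{bDv} and \eqref{GN} this
yields
\begin{equation}\label{cpt}
\|v\|_{W^{2}_{p}(G)}\leq N\big(\|Lv\|_{L_{p}(G)}+\|v\|_{L_{1}(G)}\big).
\end{equation}

Take $\zeta_{m}\in C^{\infty}_{0}(B_{3/4})$ such that $\zeta_{0}=1$ in
$B_{1/2}$, $\zeta_{m+1}=1$ on the support of $\zeta_{m}$, and
$|D^{k}\zeta_{m}|\leq N2^{km}$, $k\leq2$. Set
$y_{m}=\|\zeta_{m}u\|_{W^{2}_{p}(G)}$. Since
$\|ub^{i}D_{i}\zeta_{m}\|_{L_{p}}\leq\theta\|D(u|D\zeta_{m}|)\|_{L_{p}}$,
estimates \eqref{cpt} and \eqref{GN} with a suitable $\eta$ give
$$
y_{m}\leq NF+N4^{m}\|\zeta_{m+1}u\|_{W^{1}_{p}(G)}
\leq4^{-2-\gamma}y_{m+1}+N4^{(1+\gamma)m}F.
$$
Iterating, and using that $y_{m}=O(4^{m})$, we find $y_{0}\leq NF$. The
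second assertion follows from \eqref{bDv}. \qed

\smallskip
Introduce the seminorm $\Phi(u,B)=\inf_{k\in\bR}(|u-k|)_{B}$. If
$B=B_{r}(x)$ is good and $u\in\cW(B)$, there is a constant $k$ such that
\begin{equation}\label{subtract}
u-k\in\cW(B_{r/2}(x)),\qquad(|u-k|)_{B}\leq N\Phi(u,B).
\end{equation}
Indeed, if $B_{r/2}(x)\subset G$, we take the optimal $k$. Otherwise
$|B\setminus G|\geq|B|/N$ and $k=0$ works. Lemma \ref{local} therefore
implies
\begin{equation}\label{localPhi}
\|D^{2}u\|_{L_{p}(G\cap B_{r/4}(x))}\leq
N\|Lu\|_{L_{p}(G\cap B)}+Nr^{d/p-2}\Phi(u,B).
\end{equation}

\begin{lemma}\label{ball}
If $B_{2r}(x)$ is $\theta$-regular, $B=B_{r}(x)$, and
$w\in\WO^{2}_{p}(B)$, then $(|w|)_{B}\leq Nr^{2-d/p}\|Lw\|_{L_{p}(B)}$.
\end{lemma}

Proof. Let $B=B_{1}$ and $\bar a=(a)_{B}$. The derivation of \eqref{bDv}
and \eqref{cpt}, now with $U=B$ in (A), gives both estimates for $w$ and
with $B$ in place of $G$. The Green's function of $\bar a^{ij}D_{ij}$ in
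$B$ has bounded integrals, and
$\|a-\bar a\|_{L_{p'}(B)}\leq N\theta^{1/p'}$. Hence
$$
\|w\|_{L_{1}}\leq N\|\bar a^{ij}D_{ij}w\|_{L_{1}}
\leq N\|Lw\|_{L_{p}}+N\theta^{1/p'}\|w\|_{W^{2}_{p}},
$$
and \eqref{cpt} allows us to absorb the last term. \qed

\begin{lemma}\label{compact}
Let $U$ be open and connected, and let $L_{n}$, $G_{n}$, and
$\theta_{n}\to0$ be given. Suppose that each point of $U$ is the center of
a ball $B\subset U$ such that, for all large $n$, $B$ is good and
$u_{n}\in\cW(B)$ relative to $(L_{n},G_{n},\theta_{n})$. Suppose that
$u_{n}$ are bounded in $L_{1,\loc}(U)$ and $L_{n}u_{n}$ are uniformly
bounded. Then along a subsequence $u_{n}\to u\in W^{1}_{p,\loc}(U)$ in
$L_{1,\loc}(U)$, and
$$
\bar a^{ij}D_{ij}u=f\quad\text{in }U\cap H,\qquad
u=0\quad\text{in }U\setminus H.
$$
Here $f$ is the weak limit of $L_{n}u_{n}$, $\bar a$ is a constant matrix
with eigenvalues in $[\delta,\delta^{-1}]$, and $H$ is a half-space,
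$\bR^{d}$, or empty.
\end{lemma}

Proof. Since $r_{G_{n}}\to\infty$, a subsequence of $G_{n}$ converges
locally to such an $H$. Since $U$ is connected, a further subsequence of
$a_{n}$ converges in $L_{p',\loc}(U)$ to a constant $\bar a$. By Lemma
\ref{local} the $u_{n}$ are bounded in $W^{1}_{p,\loc}(U)$ and in
$W^{2}_{p,\loc}(U\cap H)$, and $b^{i}_{n}D_{i}u_{n}\to0$ in $L_{p,\loc}(U)$.
By H\"older's inequality $(a_{n}^{ij}-\bar a^{ij})D_{ij}u_{n}\to0$ in
$L_{1,\loc}(U\cap H)$, and we can pass to the limit. \qed

\smallskip
If $U=B_{1}$ and $f=0$, a linear change of variables and odd reflection
show that the limit satisfies
\begin{equation}\label{lip}
\sup_{B_{1/2}}|Du|\leq N(d,\delta)\|u\|_{L_{1}(B_{1})}.
\end{equation}

\begin{lemma}\label{holder}
If $B=B_{r}(x)$ is good and $u\in\cW(B)$, then
$$
\sup_{B_{r/2}(x)}|u|+r^{1/2}[u]_{C^{1/2}(B_{r/2}(x))}
\leq N(|u|)_{B}+Nr^{2}\sup_{G\cap B}|Lu|.
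$$
In particular, the convergence in Lemma \ref{compact} is locally uniform.
\end{lemma}

Proof. By iteration and Campanato's criterion it suffices to find
$\eta\in(0,1/4)$ such that for all good balls $B_{t}(y)$
$$
\Phi(u,B_{\eta t}(y))\leq\eta^{1/2}\Phi(u,B_{t}(y))
+Nt^{2}\sup_{G\cap B_{t}(y)}|Lu|.
$$
Suppose that for a given $\eta$ this fails for every $\theta$ and $N$.
After scaling we get a sequence with $\theta_{n}\to0$,
$\Phi(u_{n},B_{1})=1$, $\Phi(u_{n},B_{\eta})>\eta^{1/2}$, and
$\sup|L_{n}u_{n}|\to0$. Subtract the constants from \eqref{subtract} and
apply Lemma \ref{compact} in $B_{1/2}$. By \eqref{lip} the limit satisfies
$\eta^{1/2}\leq\Phi(u,B_{\eta})\leq N(d,\delta)\eta$. This is impossible for
small $\eta$. \qed

\begin{lemma}\label{harnack}
Let $B=B_{r}(x)$ be $\theta$-regular and $v\in W^{2}_{d,\loc}(B)$,
$v\geq0$.

(i) We have $\sup_{B_{r/2}(x)}v\leq Nv(x)+Nr^{2}\sup_{B}|Lv|$.

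(ii) If $r\leq1$, $v\leq1$, and $Lv=v$ in $B$, then $v(x)\leq1-r^{2}/N$.
\end{lemma}

Proof. (i) We may assume that $B=B_{1}$ and $v$ is bounded. Put
$F=\sup|Lv|$ and let $N_{1}=N_{1}(d,\delta)$ be the Harnack constant for
operators with constant coefficients. For any $\eta>0$, if $\theta$ is
small enough, then for $B_{t}(y)\subset B$
$$
\sup_{B_{t/2}(y)}v\leq N_{1}v(y)+\eta\sup_{B_{t}(y)}v+N(\eta)t^{2}F.
$$
Otherwise we could normalize by $\sup_{B_{t}(y)}v=1$, and Lemmas
\ref{compact} and \ref{holder} would produce a limit violating the
definition of $N_{1}$. Thus $m(t):=\sup_{|y|\leq1-t}v(y)$ satisfies
$$
m(3t/4)\leq N_{1}m(t)+\eta\,m(t/2)+N(\eta)F,\qquad0<t\leq1 .
$$
Choose $\gamma$ with $(3/4)^{\gamma}N_{1}\leq1/4$, and then $\eta$ with
$2^{\gamma}\eta\leq1/4$. Let $S=\sup_{0<t\leq1}t^{\gamma}m(t)$. The last
inequality gives $t^{\gamma}m(t)\leq S/2+NF$ for $t\leq3/4$, and
$m(t)\leq m(3/4)\leq N_{1}v(0)+S/4+NF$ for $t\geq3/4$. Hence
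$S\leq Nv(0)+NF$, which proves (i).

(ii) The function $z(y)=r^{-2}(1-v(x+ry))\geq0$ satisfies
$\check Lz=r^{2}z-1\in[-1,0]$ in $B_{1}$, where $\check L$ is the rescaled
operator. If (ii) fails for every $\theta$ and $N$, we get a sequence with
$z_{n}(0)\to0$, which is bounded in $B_{1/2}$ by (i). Its limit satisfies
$z\geq0$, $z(0)=0$, and $\bar a^{ij}D_{ij}z=\nu z-1$ for a constant $\nu$.
This is impossible at a point of minimum. \qed

\mysection{Estimates in spherical layers}\label{s4}

From now on, up to and including Theorem \ref{resolvent}, we impose the
following normalized form of Assumption \ref{ass}.

\begin{assumption}[$\theta,\varepsilon,K$]\label{assS}
We have $K\geq1$ and a closed set $Z$ such that
$\rho(x):=\dist(x,Z)\leq\theta\min(1,r_{G})$ for all $x$, and every ball
disjoint from $Z$ is $\theta$-regular. For $0<r\leq R\leq2^{13}$, each set
$Z\cap B_{R}(x)$ can be covered by at most
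$K+\varepsilon\log_{2}(R/r)$ balls of radius $r$.
\end{assumption}

Thus all balls disjoint from $Z$ are good. The assumption remains true if
$G$ is replaced with $\bR^{d}$ or with a ball of radius at least 1. By $A$
we denote various constants of the form $e^{NK}$. We fix $\kappa=1/p'$ and
a number $\alpha$ with
$$
\max(2-d/p,\kappa)<\alpha<1 .
$$

By Vitali's lemma there are points $x_{i}\notin Z$ such that, for
$r_{i}=\rho(x_{i})/100$, the balls $B^{i}=B_{r_{i}}(x_{i})$ cover
$\bR^{d}\setminus Z$ and the balls $B_{r_{i}/5}(x_{i})$ are disjoint. The
balls $4B^{i}=B_{4r_{i}}(x_{i})$ have bounded overlap, because $\rho$ is
Lipschitz with constant 1. For $R\leq34$ and $l=0,1,\dots$
\begin{equation}\label{count}
\#\{j:|x_{j}-x|<R,\ 2^{-l-1}R<r_{j}\leq2^{-l}R\}\leq N(K+l).
\end{equation}
To see this, cover $Z\cap B_{101R}(x)$ by $N(K+l)$ balls of radius
$2^{-l}R$. Each $x_{j}$ in \eqref{count} is within distance
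$100\cdot2^{-l}R$ of one of them, and by disjointness each ball accounts
for at most $N$ indices.

\begin{lemma}\label{hardy}
We have $|Z|=0$ and $\|\,|b|\phi\|_{L_{p}}\leq NK\|\phi\|_{W^{1}_{p}}$ for
$\phi\in W^{1}_{p}(\bR^{d})$.
\end{lemma}

Proof. For $R\leq1$ the set $B_{R}(x)\cap\{\rho<2^{-l}R\}$ is covered by
$N(K+l)$ balls of radius $2^{1-l}R$. Hence $|Z|=0$ and, since $\sigma<d$,
$(\rho^{-\sigma})_{B_{R}(x)}\leq NKR^{-\sigma}$. By (B) and a partition of
unity, $\|\phi/\rho\|_{L_{p}}\leq NK\|\phi\|_{W^{1}_{p}}$. Now take
$\zeta_{i}\in C^{\infty}_{0}(4B^{i})$ with $\zeta_{i}=1$ on $B^{i}$,
$0\leq\zeta_{i}\leq1$, and $|D\zeta_{i}|\leq N/r_{i}$. Then
$$
\|\,|b|\phi\|^{p}_{L_{p}}\leq\sum_{i}\|D(\zeta_{i}\phi)\|^{p}_{L_{p}}
\leq N\|D\phi\|^{p}_{L_{p}}+N\|\phi/\rho\|^{p}_{L_{p}}.\qed
$$

\begin{lemma}\label{layer}
Let $r>0$, let $m\geq0$ be an integer, $t_{k}=2^{k}r$, and
$t_{m+3}\leq2^{13}$. Fix $x$ and set
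$\Sigma_{k}=\{y:t_{k}<|y-x|<t_{k+3}\}$. There are integers
$n_{0},\dots,n_{m}\geq0$ such that
$$
\sum_{k=0}^{m}n_{k}\leq N(K+\varepsilon m),\qquad
n_{k}\geq1\quad\text{if}\quad Z\cap\Sigma_{k}\neq\emptyset,
$$
and any nonnegative $v\in W^{2}_{d,\loc}(\Sigma_{k})$ with $Lv=0$ in
$\Sigma_{k}$ satisfies
\begin{equation}\label{ringH}
\max_{t_{k+1}\leq|y-x|\leq t_{k+2}}v(y)\leq e^{N(n_{k}+1)}
\min_{t_{k+1}\leq|y-x|\leq t_{k+2}}v(y).
\end{equation}
\end{lemma}

Proof. Let $x=0$, and let $N_{0}=N_{0}(d)$ be a large constant, chosen
below. Cover $Z\cap B_{t_{m+3}}$ by
$$
n\leq K+\varepsilon(2m+K+3+\log_{2}N_{1})
$$
balls of radius $\tau_{0}=r2^{-m-K}/N_{1}$. We take $N_{1}=N_{1}(N_{0})$ so
large that $\tau_{0}\leq r/(N_{0}(n+1))$. Let $n_{k}$ be the number of these
balls that meet $\Sigma_{k}$. Each ball meets at most five layers, so
$\sum n_{k}\leq N(K+\varepsilon m)$.

To prove \eqref{ringH}, rescale so that $t_{k}=1$, and put
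$\tau=1/(N_{0}(n_{k}+1))$. Enlarge the $n_{k}$ balls to concentric balls of
radius $2\tau$. On their union $|y|$ takes a set of values of measure at
most $4n_{k}\tau$, and their central projections on the unit sphere have
total measure at most $N(d)n_{k}\tau^{d-1}$. So, if $N_{0}$ is large, these
balls miss two spheres $\partial B_{s_{1}}$ and $\partial B_{s_{2}}$, with
$s_{1}\in(5/4,7/4)$ and $s_{2}\in(5,7)$, and a radial segment joining them.

Let $\Gamma$ be the union of the two spheres and the segment. The balls of
radius $\tau$ centered on $\Gamma$ lie in $\Sigma_{k}\setminus Z$. Any two
points of $\Gamma$ are joined by a chain of at most $N/\tau$ points of
$\Gamma$ with steps shorter than $\tau/2$. By Lemma \ref{harnack} (i),
$\max_{\Gamma}v\leq e^{N/\tau}\min_{\Gamma}v$. The maximum principle between
the two spheres gives \eqref{ringH}. \qed

\begin{lemma}\label{inward}
Let $0<r\leq R\leq2^{10}$, and let $h\in\cW(B_{R}(x))$ be bounded and
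satisfy $Lh=0$. Then
$$
\osc_{B_{r}(x)}h\leq A(r/R)^{\alpha}\osc_{B_{R}(x)}h .
$$
\end{lemma}

Proof. Let $x=0$ and $\alpha'=(1+\alpha)/2$. We claim that there are
integers $\mu'>\mu\geq2$, depending only on $d,\delta,p$, such that for
$t\leq R$
\begin{equation}\label{stepin}
Z\cap\{2^{-\mu'}t<|y|<t\}=\emptyset\quad\Longrightarrow\quad
\osc_{B_{2^{-\mu}t}}h\leq2^{-\mu\alpha'}\osc_{B_{t}}h .
\end{equation}
Fix $\mu$, put $\eta=2^{-\mu}$, and suppose that \eqref{stepin} fails along
a sequence with $\theta_{n}\to0$ and $\mu'_{n}\to\infty$. Rescale so that
$t=1$ and $\osc_{B_{1}}h_{n}=1$. We may assume that $|h_{n}|\leq1$: either
$h_{n}$ vanishes somewhere in $B_{1}$, or $B_{1}\subset G_{n}$ and we can
subtract a constant.

By Lemmas \ref{compact} and \ref{holder} a subsequence converges locally
uniformly in $B_{1}\setminus\{0\}$. The limit $h$ is bounded, so its
singularity at the origin is removable (after odd reflection if
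$0\in\partial H$). Hence \eqref{lip} holds and
$\osc_{\partial B_{\eta}}h\leq N(d,\delta)\eta$. On the other hand, for
large $n$ the maximum principle gives
$$
\eta^{\alpha'}<\osc_{B_{\eta}}h_{n}\leq\osc_{\partial B_{\eta}}h_{n}.
$$
Here we use that, if $B_{\eta}$ has points outside $G_{n}$, then so does
$\partial B_{\eta}$, because $r_{G_{n}}\geq1$. For large $\mu$ we get a
contradiction, which proves the claim.

Let $j$ be the integer part of $\mu^{-1}\log_{2}(R/r)$, and consider
$t=2^{-\mu i}R$, $i=0,\dots,j-1$. Apply Lemma \ref{layer} with
$m=\mu j+\mu'$ and with $2^{-m}R$ in place of $r$. It shows that the
hypothesis of \eqref{stepin} fails for at most $N(K+\varepsilon j)$ values
of $i$. For those $i$ we only use that the oscillation is smaller on a
smaller ball. Thus
$$
\osc_{B_{r}}h\leq2^{-\mu\alpha'(j-N(K+\varepsilon j))}\osc_{B_{R}}h,
$$
and for small $\varepsilon$ this is the desired estimate. \qed

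\begin{lemma}\label{outward}
In the notation of Lemma \ref{layer}, let $u$ be continuous for
$t_{0}\leq|y-x|<t_{m+3}$, and let it be a $W^{2}_{d,\loc}$-solution of
$Lu=0$ in the interior of this set. Suppose that
$M(t)=\max_{\partial B_{t}(x)}u$ is nonincreasing. Then
$$
\osc_{t_{m+1}\leq|y-x|\leq t_{m+2}}u\leq
A\,2^{m(2-d+\kappa)}\big(M(t_{0})-M(t_{1})\big).
$$
\end{lemma}

Proof. Let $x=0$ and $\Delta_{k}=M(t_{k})-M(t_{k+1})$. The function
$v=M(t_{k})-u$ is nonnegative for $|y|\geq t_{k}$, and its minimum on
$\partial B_{t_{k+1}}$ is $\Delta_{k}$. By \eqref{ringH},
\begin{equation}\label{crude}
\Delta_{k+1}\leq\osc_{t_{k+1}\leq|y|\leq t_{k+2}}u
\leq e^{N(n_{k}+1)}\Delta_{k}.
\end{equation}
We claim that there are integers $\mu'>\mu+1$, depending only on
$d,\delta,p$, such that for $k+\mu'\leq m$
\begin{equation}\label{stepout}
Z\cap\{t_{k}<|y|<t_{k+\mu'}\}=\emptyset\quad\Longrightarrow\quad
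\Delta_{k+\mu}\leq2^{\mu(2-d+\kappa/2)}\Delta_{k}.
\end{equation}
Fix $\mu$ and suppose that this fails along a sequence with
$\theta_{n}\to0$ and $\mu'_{n}\to\infty$. Then $\Delta_{k}>0$ by
\eqref{crude}, and we can normalize so that $t_{k}=1$ and $\Delta_{k}=1$.
By Lemma \ref{harnack} (i) the corresponding functions $v_{n}$ are locally
bounded in $\{|y|>1\}$. Lemmas \ref{compact} and \ref{holder} give a limit
$v\geq0$ with $\bar a^{ij}D_{ij}v=0$ for $|y|>1$,
$\min_{\partial B_{2}}v=1$, and
\begin{equation}\label{viol}
\osc_{2^{\mu}\leq|y|\leq2^{\mu+1}}v\geq2^{\mu(2-d+\kappa/2)}.
\end{equation}

After a linear change of variables, $v$ is harmonic and nonnegative for
$|y|>R_{0}=R_{0}(\delta)$. By Harnack's inequality $v\leq N$ for
$2R_{0}\leq|y|\leq4R_{0}$. B\^ocher's theorem, applied to the Kelvin
transform of $v$, shows that $v=c_{0}+|y|^{2-d}w$ if $d\geq3$ and
$v=c_{0}\ln|y|+w$ if $d=2$. Here $c_{0}$ is a constant and $w(y/|y|^{2})$ is
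harmonic in $B_{1/R_{0}}$. The means of $v$ over the spheres of radii
$2R_{0}$ and $4R_{0}$ give $|c_{0}|\leq N$. Then $|w|\leq N$ for
$|y|\geq2R_{0}$ by the maximum principle. So for large $\mu$ the left-hand
side of \eqref{viol} is at most $N(d,\delta)2^{\mu(2-d)}$. This contradicts
\eqref{viol} and proves the claim.

Split the steps $k=0,\dots,m-1$ into consecutive blocks of length $\mu$, the
last one possibly shorter. Estimate \eqref{stepout} applies to all but at
most $N(1+\sum n_{k})$ blocks. In the remaining blocks, and in the last
step $k=m$, we use \eqref{crude}. The oscillation in question is then at
most
$$
\exp\Big(N+N\sum_{k}n_{k}\Big)2^{m(2-d+\kappa/2)}\Delta_{0}
\leq A\,2^{m(2-d+\kappa/2+N\varepsilon)}\Delta_{0},
$$
and we take $\varepsilon$ so that $N\varepsilon\leq\kappa/2$. \qed

\mysection{Equations in bounded domains with $\lambda=0$}\label{s5}

\begin{theorem}\label{zero}
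Let $G$ be bounded and let Assumption \ref{assS} hold. If
$u\in\WO^{2}_{d}(G)$ vanishes outside a ball $B_{8}(x_{0})$, then
$\|u\|_{W^{2}_{p}(G)}\leq A\|Lu\|_{L_{p}(G)}$.
\end{theorem}

Proof. Set $\Omega=G\cap B_{16}(x_{0})$ and $f=-Lu$, extended by zero, so
that $u=\cR_{\Omega}f$. Let $\cI$ be the set of $j$ for which $B^{j}$ meets
$B_{8}(x_{0})$. Since $|Z|=0$, we can write $f=\sum_{j\in\cI}f_{j}$, where
the $f_{j}$ are restrictions of $f$ to disjoint sets contained in $B^{j}$.
Put $u_{j}=\cR_{\Omega}f_{j}$. By Aleksandrov's estimate $u=\sum u_{j}$, the
series converging uniformly. For $i,j\in\cI$ set
$$
\Lambda_{ij}=|x_{i}-x_{j}|+r_{i}+r_{j}<17 .
$$
The main step is to prove that
\begin{equation}\label{kernel}
r_{i}^{d/p-2}\Phi(u_{j},4B^{i})\leq
A\Big(\frac{r_{i}}{\Lambda_{ij}}\Big)^{\alpha-2+d/p}
\Big(\frac{r_{j}}{\Lambda_{ij}}\Big)^{d/p'-\kappa}\|f_{j}\|_{L_{p}}.
\end{equation}
While doing so we may assume that $f_{j}\geq0$, and we write
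$$
y=x_{j},\quad r=r_{j},\quad\Lambda=\Lambda_{ij},\quad t_{k}=2^{k}r,\quad
S=r^{2-d/p}\|f_{j}\|_{L_{p}}.
$$

\emph{Step 1. Decomposition of $u_{j}$.} Let $n$ be the first index with
$t_{n}\geq32$. Then $\Omega\subset B_{t_{n}}(y)$. Introduce
$$
V=\cR_{B_{t_{n+3}}(y)}f_{j},\qquad W=\cR_{B_{4r}(y)}f_{j},\qquad
w_{k}=\cR_{\Omega\cap B_{t_{k}}(y)}f_{j}.
$$
The ball $B_{8r}(y)$ is $\theta$-regular, so $(W)_{B_{4r}(y)}\leq NS$ by
Lemma \ref{ball}. As $LW=0$ for $r<|x-y|<4r$, Lemma \ref{holder} gives
$W\leq NS$ on $\partial B_{2r}(y)$.

By the maximum principle $M(t)=\max_{\partial B_{t}(y)}V$ is nonincreasing
for $t\geq r$, and $V\leq W+M(4r)$ in $B_{4r}(y)$. Hence
$M(2r)-M(4r)\leq NS$. Lemma \ref{outward}, with $2r$ in place of $r$, now
gives
$$
\osc_{t_{k}\leq|x-y|\leq t_{k+1}}V\leq
S_{k}:=A(t_{k}/r)^{2-d+\kappa}S,\qquad2\leq k\leq n-1 .
$$
In $B_{t_{k+1}}(y)$ we have
$w_{k+1}\leq V-\min_{\partial B_{t_{k+1}}(y)}V$, again by the maximum
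principle. Therefore $w_{k+1}\leq S_{k}$ for $t_{k}\leq|x-y|\leq t_{k+1}$.
The function $h_{k}=w_{k+1}-w_{k}$ vanishes outside $B_{t_{k+1}}(y)$ and
satisfies $Lh_{k}=0$ in $\Omega\cap B_{t_{k}}(y)$. It follows that
$$
u_{j}=w_{2}+\sum_{k=2}^{n-1}h_{k},\qquad0\leq w_{2}\leq W,\qquad
0\leq h_{k}\leq S_{k}.
$$

\emph{Step 2. Proof of \eqref{kernel}.} Let $B$ be the ball with center
$x_{i}$ and radius $\max(\Lambda/5,4r_{i})$. It is contained in
$B_{16}(x_{0})$. There are two cases.

(a) $|x_{i}-y|\leq20(r_{i}+r)$. Then $|r_{i}-r|\leq(r_{i}+r)/5$, so $r_{i}$,
$r$, and $\Lambda$ are comparable.

(b) $|x_{i}-y|>20(r_{i}+r)$. Then $B$ has radius $\Lambda/5$ and
$\dist(B,y)>\Lambda/2>4r$.

In both cases $h_{k}=0$ on $B$ unless $t_{k}\geq\Lambda/N$. For the at most
$N$ indices with $\Lambda/N\leq t_{k}<64\Lambda$ we use $\osc_{B}h_{k}\leq S_{k}$.
If $t_{k}\geq64\Lambda$ and $k\leq n-1$, then
$$
B\subset B_{t_{k}/16}(x_{i})\subset B_{t_{k}}(y)\cap B_{16}(x_{0}),
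$$
and Lemma \ref{inward} gives $\osc_{B}h_{k}\leq A(\Lambda/t_{k})^{\alpha}S_{k}$.
Since $\alpha>\kappa\geq2-d+\kappa$, we can sum over $k$ and get
$$
\osc_{B}(u_{j}-w_{2})\leq A(\Lambda/r)^{2-d+\kappa}S .
$$
In case (a) we also have $(w_{2})_{4B^{i}}\leq NS$. In case (b), $w_{2}=0$
and $Lu_{j}=0$ in $B$, and we apply Lemma \ref{inward} to $u_{j}$. In both
cases
$$
\Phi(u_{j},4B^{i})\leq A(r_{i}/\Lambda)^{\alpha}(\Lambda/r)^{2-d+\kappa}S,
$$
which is \eqref{kernel}.

\emph{Step 3. Summation.} Let $\omega>0$ be the smaller of the two exponents
on the right in \eqref{kernel}, and let
$T_{ij}=(r_{i}r_{j}/\Lambda_{ij}^{2})^{\omega}$. Fix $i$ and group the indices
$j$ by the integers $k\geq1$ and $l\geq0$ for which, with $R=2^{k}r_{i}$,
$$
R/2<\Lambda_{ij}\leq R,\qquad2^{-l-1}R<r_{j}\leq2^{-l}R .
$$
By \eqref{count},
$$
\sum_{j\in\cI}T_{ij}\leq N\sum_{k,l}2^{-\omega(k+l)}(K+l)\leq NK .
$$
The matrix $T$ is symmetric, so by Schur's test its norm in $\ell_{p}$ is at
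most $NK$. Using \eqref{localPhi} in each ball $4B^{i}$ and the inequality
$\Phi(u,4B^{i})\leq\sum_{j}\Phi(u_{j},4B^{i})$, we obtain
$$
\|D^{2}u\|^{p}_{L_{p}(G)}\leq N\sum_{i\in\cI}\|f\|^{p}_{L_{p}(4B^{i})}
+A\sum_{i\in\cI}\Big(\sum_{j\in\cI}T_{ij}\|f_{j}\|_{L_{p}}\Big)^{p}
\leq A\|f\|^{p}_{L_{p}}.
$$
Finally, any line meets $G\cap B_{8}(x_{0})$ in intervals of length at most
16, at whose ends $u$ vanishes. The one-dimensional Poincar\'e inequality
gives $\|u\|_{W^{1}_{p}(G)}\leq N\|D^{2}u\|_{L_{p}(G)}$. \qed

\mysection{Equations with any $\lambda$. Proof of Theorem \ref{main}}\label{s6}

\begin{theorem}\label{resolvent}
Let $G$ be bounded and let Assumption \ref{assS} hold. Suppose that either
$\lambda=1$, or $\lambda\in[0,1]$ and $\diam G\leq1$. Then
$\|u\|_{W^{2}_{p}(G)}\leq A\|\lambda u-Lu\|_{L_{p}(G)}$ for all
$u\in\WO^{2}_{d}(G)$.
\end{theorem}

Proof. Set $f=\lambda u-Lu$, extended by zero. Take a nonzero
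$\zeta\in C^{\infty}_{0}(B_{1})$, apply Theorem \ref{zero} to
$u\zeta(\cdot-y)$, and integrate the $p$th powers with respect to $y$. By
Lemma \ref{hardy},
$$
\|u\|_{W^{2}_{p}(G)}\leq A\big(\|Lu\|_{L_{p}(G)}+\|u\|_{W^{1}_{p}(G)}
+\|\,|b|u\|_{L_{p}(G)}\big)
\leq A\big(\|f\|_{L_{p}}+\|u\|_{W^{1}_{p}(G)}\big).
$$
We have $\|Du\|_{L_{p}(G)}\leq\eta\|D^{2}u\|_{L_{p}(G)}
+N\eta^{-1}\|u\|_{L_{p}(G)}$ with $N$ independent of $G$, because the same
holds on any interval for functions vanishing at its ends. So it only
remains to show that
\begin{equation}\label{Lp}
\|u\|_{L_{p}(G)}\leq A\|f\|_{L_{p}}.
\end{equation}
If $\diam G\leq1$, this follows from $|u|\leq\cR_{G}|f|$ and Theorem
\ref{zero}. Let $\lambda=1$.

Split $\bR^{d}$ into a grid of cubes of diameter 1 with centers $y_{j}$,
and let $f_{j}$ be the restriction of $|f|$ to the $j$th cube. Let
$v_{j}\in\WO^{2}_{d}(G)$ solve $v_{j}-Lv_{j}=f_{j}$, and extend it by zero.
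Then $|u|\leq\sum v_{j}$. Fix $j$, drop it from the notation $v_{j},y_{j}$,
and put $M(t)=\sup_{|x-y|\geq t}v(x)$. We claim that
\begin{equation}\label{decay}
M(t+1)\leq(1-\nu)M(t),\quad t\geq1,\qquad\nu=1/(NK^{2}).
\end{equation}
Indeed, let $|x-y|\geq t+1$ and $\tau=1/(N_{1}K)$ with $N_{1}$ large. The set
$Z\cap B_{1}(x)$ is covered by $n\leq K+\log_{2}(1/\tau)$ balls of radius
$\tau$, and $4n\tau<1/2$. So there is $s\in(1/4,3/4)$ such that
$B_{\tau}(x')\subset B_{1}(x)\setminus Z$ for all $x'\in\partial B_{s}(x)$.
Let $z$ solve $Lz=z$ in $B_{\tau}(x')$ with boundary value 1. By the maximum
principle and Lemma \ref{harnack} (ii),
$$
v(x')\leq M(t)z(x')\leq(1-\tau^{2}/N)M(t).
$$
By the maximum principle in $G\cap B_{s}(x)$ the same bound holds for $v(x)$,
and \eqref{decay} follows.

Next let $W_{j}=\cR_{B_{8}(y)}f_{j}$. Theorem \ref{zero}, with $B_{8}(y)$ in
place of $G$, gives $\|W_{j}\|_{L_{p}}\leq A\|f_{j}\|_{L_{p}}$. Since
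$LW_{j}=0$ for $1<|x-y|<8$, estimate \eqref{ringH} then gives
$W_{j}\leq A\|f_{j}\|_{L_{p}}$ on $\partial B_{2}(y)$. By the maximum principle
$v\leq W_{j}+M(8)$ in $B_{8}(y)$ and $M(2)=\max_{\partial B_{2}(y)}v$. Hence
$$
M(2)\leq A\|f_{j}\|_{L_{p}}+(1-\nu)M(2),
$$
so that $M(2)\leq A\|f_{j}\|_{L_{p}}$. Together with \eqref{decay} this yields
$$
v_{j}(x)\leq W_{j}(x)+Ae^{-\nu|x-y_{j}|}\|f_{j}\|_{L_{p}}.
$$
The supports of the $W_{j}$ have bounded overlap and $\nu^{-d}\leq A$. Summing
over $j$ and using Young's inequality we get \eqref{Lp}. \qed

\medskip
{\bf Proof of Theorem \ref{main}}. Fix $\theta_{1}\leq1$ and
$\varepsilon_{1}$ so small that all the above holds under Assumption
\ref{assS} $(\theta_{1},\varepsilon_{1},K)$. We now drop the smoothness
assumptions and suppose that Assumption \ref{ass} $(\theta,K)$ holds with a
$\theta\leq\theta_{1}$ to be chosen. By scaling we may take $\ell=1$, so that
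$\lambda$ and $\diam G$ are as in Theorem \ref{resolvent}.

\emph{Step 1. Approximation.} For $\tau\in(0,1)$ let $a_{\tau}$ be the
convolution of $a$ with a standard nonnegative mollifier supported in
$B_{\tau}$. Let $b_{\tau}=bI_{|b|\leq1/\tau}$ and $c_{\tau}=\min(c,1/\tau)$. Since
$|Da_{\tau}|+|b_{\tau}|\leq N/\tau$, there is $\eta=\eta(d,\delta,p)\in(0,1)$
such that all balls of radius at most $\eta\tau$ are $\theta_{1}$-regular for
$(a_{\tau},b_{\tau})$. Define
$$
Z'=\{x\in d^{-1/2}\eta\tau\,\bZ^{d}:\dist(x,Z)\leq3\tau\},\qquad
Z''=d^{-1/2}\theta_{1}\min(1,r_{G})\,\bZ^{d}.
$$

Let $B$ be a ball disjoint from $Z'\cup Z''$. Its radius is at most
$\theta_{1}\min(1,r_{G})$. If the radius exceeds $\eta\tau$, then
$\dist(B,Z)>\tau$. Otherwise $B$ would contain a ball of radius $\eta\tau$
lying within distance $3\tau$ of $Z$, and hence a point of $Z'$. In this case
all shifts of $B$ by vectors from $B_{\tau}$ are $\theta$-regular for $(a,b)$.
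So in either case $B$ is $\theta_{1}$-regular for $(a_{\tau},b_{\tau})$.

Let $r\leq R\leq2^{13}$. If $r\geq\tau$, then covering $Z\cap B_{4R}(x)$ by
balls of radius $r$ shows that $Z'\cap B_{R}(x)$ is covered by
$N(K+\theta\log_{2}(R/r))$ such balls. If $r<\tau$, we use balls of radius
$\tau$ instead, and find that $Z'\cap B_{R}(x)$ has at most
$N\eta^{-d}(K+\theta\log_{2}(R/r))$ points. Also $Z''\cap B_{R}(x)$ has at most
$N(1+r_{G}^{-d})$ points. None of these constants depends on $\theta$. So we
can fix $\theta=\theta(d,\delta,p)$ such that, for all $\tau$, the pair
$(a_{\tau},b_{\tau})$ satisfies Assumption \ref{assS}
$(\theta_{1},\varepsilon_{1},K')$ with $K'=N(K+r_{G}^{-d})$. Below
$A=e^{NK'}$.

By Lemma \ref{hardy} and monotone convergence, $|b|$ is a multiplier from
$W^{1}_{p}(\bR^{d})$ to $L_{p}(\bR^{d})$. Hence $\lambda+c-L$ is bounded from
$\WO^{2}_{p}(G)$ to $L_{p}(G)$.

\emph{Step 2. The estimate.} First let $G$ be bounded. By density it suffices
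to prove \eqref{est} for $u\in\WO^{2}_{d}(G)$. Let $L_{\tau}$ be the operator
with coefficients $a_{\tau},b_{\tau}$, let
$f_{\tau}=(\lambda+c_{\tau})u-L_{\tau}u$, and let $v\in\WO^{2}_{d}(G)$ solve
$\lambda v-L_{\tau}v=|f_{\tau}|$. Then $|u|\leq v$ by the maximum principle. By
Theorem \ref{resolvent},
$$
\|c_{\tau}u\|_{L_{p}(G)}\leq\|cv\|_{L_{p}(G)}\leq[c]\,\|v\|_{*}
\leq A[c]\,\|f_{\tau}\|_{L_{p}(G)}.
$$
Using that theorem once more,
$$
\|u\|_{*}\leq A\|f_{\tau}-c_{\tau}u\|_{L_{p}(G)}
\leq A(1+[c])\|f_{\tau}\|_{L_{p}(G)}.
$$
By dominated convergence $f_{\tau}\to(\lambda+c)u-Lu$ in $L_{p}(G)$ as
$\tau\downarrow0$, and \eqref{est} follows.

If $G=\bR^{d}$, it suffices to take $u\in C^{\infty}_{0}$. We apply the above in
a ball of radius at least 1 containing the support of $u$. The constant $[c]$
for this ball is at most $N$ times the one for $\bR^{d}$, since such balls
have uniformly bounded extension operators.

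\emph{Step 3. Solvability.} For $t\in[0,1]$ the coefficients
$ta^{ij}+(1-t)\delta^{ij}$, $tb$, $tc$ satisfy the same assumptions. At $t=0$
we have the invertible operator $\lambda-\Delta$, and the method of continuity
completes the proof. \qed

\mysection{Coefficients in Lorentz spaces and sharpness}\label{s7}

{\bf Proof of Theorem \ref{norms}}. Let $\cM=(Mg^{\sigma})^{1/\sigma}$, where
$M$ is the Hardy--Littlewood maximal operator. Since $\sigma<d$, we have
$\|\cM\|_{L_{d,s}}\leq N\|g\|_{L_{d,s}}$. Take $\eta>0$. Mark a dyadic cube
of side $2^{-k}$, $k\in\bZ$, if $\cM>\eta2^{k}$ everywhere on it, and let
$n_{k}$ be the number of marked cubes of this size. The $n_{k}$ are integers
and $s\geq d$, so
$$
\sum_{k}n_{k}\leq\sum_{k}n_{k}^{s/d}\leq
\sum_{k}\big(2^{kd}|\{\cM>\eta2^{k}\}|\big)^{s/d}
\leq N\eta^{-s}\|g\|^{s}_{L_{d,s}}.
$$
Let $Z$ consist of the centers of the marked cubes and, if $r_{0}<\infty$,
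of the lattice $d^{-1/2}r_{0}\bZ^{d}$. The lattice has at most
$N(1+(\ell/r_{0})^{d})$ points in any ball of radius $\ell$.

Let $B$ be a ball disjoint from $Z$. Its radius $r$ is at most $r_{0}$. Let
$B'$ be a ball of radius $t\leq r$ meeting $B$. Then $B\cap3B'$ contains a
ball of radius $t$, and hence a dyadic cube of side at least $t/N$. This cube
is not marked, so $\cM\leq N\eta/t$ at some point of $3B'$. Therefore
$t(g^{\sigma})^{1/\sigma}_{B'}\leq N\eta$. By Poincar\'e's inequality and (B),
the ball $B$ is $N\eta$-regular for $(a'',b'')$. It remains to choose $\eta$
with $N\eta\leq\theta/2$. \qed

\medskip
{\bf Proof of Theorem \ref{sharp}}. Let $n\geq1$, $\beta>0$, and let
$E\subset(2^{-n},1)$ be a finite union of intervals such that
\begin{equation}\label{dense}
\beta\int_{E}\frac{dt}{t}\geq nd\ln2 .
\end{equation}
Put $R=\max(2,2^{np'/p})$, and fix a smooth $\chi$ equal to 1 on $[0,1]$ and
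to 0 on $[2,\infty)$. Define $\psi(r)=r^{d}$ for $r\leq2^{-n}$ and
$$
\psi(r)=2^{-nd}\chi(r/R)\exp\Big(\beta\int_{0}^{r}I_{E}(t)\,\frac{dt}{t}\Big)
\quad\text{for }r\geq2^{-n}.
$$
Set
$$
u(x)=\int_{|x|}^{\infty}\psi(t)t^{1-d}\,dt,\qquad
b(x)=-\beta\frac{x}{|x|^{2}}I_{E}(|x|),\qquad L=\Delta+b^{i}D_{i}.
$$
Then $u\in C^{1,1}$ vanishes outside $B_{2R}$, and for $r=|x|$
$$
Lu=-r^{1-d}\big(\psi'(r)-\beta I_{E}(r)\psi(r)/r\big).
$$
This equals $-d$ for $r<2^{-n}$, zero for $2^{-n}<r<R$, and
$-\psi(1)r^{1-d}R^{-1}\chi'(r/R)$ for $r>R$. By \eqref{dense} we have
$\psi(1)\geq1$. Also $|D^{2}u|\geq\psi(1)r^{-d}$ for $1<r<2$. Hence, with
$N=N(d,p)$,
\begin{equation}\label{bad}
\|Lu\|_{L_{p}}\leq N2^{-nd/p}+N\psi(1)R^{-d/p'}
\leq N2^{-nd/p}\|D^{2}u\|_{L_{p}}.
\end{equation}

(i) Take $E=(2^{-n},1)$ and $\beta=d$. Then $\|b\|^{s}_{L_{d,s}}\leq Nn$ and
$\|b\|_{L_{d,\infty}}\leq N$. For $x_{0}\in G$ replace $u$ and $b$ with
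$u((x-x_{0})/t)$ and $t^{-1}b((x-x_{0})/t)$. This preserves \eqref{bad} and
the norms of $b$. For small $t$ the support of the new $u$ lies in $G$, and
$\lambda\|u\|_{L_{p}}\leq2^{-nd/p}\|D^{2}u\|_{L_{p}}$. This proves (i).

(ii) Suppose that $J$ has upper Banach density $\gamma>0$, and take
$\beta=2d/\gamma$. For each $n$ there are arbitrarily large $m$ with
$\#(J\cap(m,m+n])\geq\gamma n/2$. The union $E$ of the intervals
$(2^{m-k},2^{m-k+1})$, $k\in J\cap(m,m+n]$, satisfies \eqref{dense}. If
$2^{m}>2R$, then $u(2^{m}x)$ is supported in $B_{1}$, and the drift
$2^{m}b(2^{m}x)$ is dominated by $\beta|x|^{-1}I_{E_{J}}$. Letting
$n\to\infty$ in \eqref{bad} we see that there is no constant $C$.

Conversely, let $|Da|+|b|\leq\beta|x|^{-1}I_{E_{J}}$. Let $\eta$ be a small
negative power of 2 and
$$
Z=\{0\}\cup\bigcup_{k\in J}\big(\eta2^{-k}\bZ^{d}\cap B_{2^{2-k}}\big).
$$
If a ball disjoint from $Z$ meets the $k$th layer of $E_{J}$, then its radius
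is at most $\sqrt d\,\eta2^{-k}$, so it is $N\beta\eta$-regular. On all other
balls $Da$ and $b$ vanish. Thus part (i) of Assumption \ref{ass} holds if
$N\beta\eta\leq\theta$.

To cover $Z\cap B_{R}(x)$ by balls of radius $r\leq R$, observe that the origin
and all levels $k$ with $2^{2-k}\leq r$ lie in $B_{r}$. The levels with
$2^{-k}>R$ lie in one lattice of mesh at least $\eta R$, and contribute at most
$N\eta^{-d}$ points. The remaining $k\in J$ lie in an interval of length
$\log_{2}(R/r)+2$, and each of them contributes at most $N\eta^{-d}$ points.
So for any $J$ the covering number is at most
$N\eta^{-d}(1+\log_{2}(R/r))$.

If $J$ has zero upper Banach density, then for every $\gamma>0$ it has at most
$C(J,\gamma)+\gamma n$ elements in any interval of length $n$. Taking $\gamma$
with $N\eta^{-d}\gamma\leq\theta$, we get part (ii) of Assumption \ref{ass}, with
$K$ depending only on $J,\beta,d,\delta,p$. Theorem \ref{main} now gives the
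constant $C$. \qed

\begin{thebibliography}{99}

\bibitem{AL} M. Avellaneda and F.-H. Lin, \emph{Compactness methods in the
theory of homogenization}, Comm. Pure Appl. Math. 40 (1987), 803--847.

\bibitem{Ca} L.A. Caffarelli, \emph{Interior a priori estimates for solutions
of fully non-linear equations}, Ann. of Math. 130 (1989), 189--213.

\bibitem{CF} F. Chiarenza and M. Frasca, \emph{A remark on a paper by
C. Fefferman}, Proc. Amer. Math. Soc. 108 (1990), 407--409.

\bibitem{DK} H. Dong and D. Kim, \emph{On the $L_{p}$-solvability of higher
order parabolic and elliptic systems with BMO coefficients}, Arch. Ration.
Mech. Anal. 199 (2011), 889--941.

\bibitem{GT} D. Gilbarg and N.S. Trudinger, \emph{Elliptic partial
differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{KPT} H. Kim, T. Phan, and T.-P. Tsai, \emph{On linear elliptic
equations with drift terms in critical weak spaces}, arXiv:2312.11215.

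\bibitem{Kr20} N.V. Krylov, \emph{Linear and fully nonlinear elliptic equations
with $L_{d}$-drift}, arXiv:2001.05435.

\bibitem{Kr21} N.V. Krylov, \emph{Elliptic equations with VMO $a$,
$b\in L_{d}$, and $c\in L_{d/2}$}, Trans. Amer. Math. Soc. 374 (2021),
2805--2822.

\bibitem{Kr22} N.V. Krylov, \emph{Elliptic equations in Sobolev spaces with
Morrey drift and the zeroth-order coefficients}, arXiv:2204.13255.

\bibitem{La} T. Lan, \emph{Uniform estimates for elliptic systems with critical
Sobolev coefficients}, arXiv:2610.22366.

\bibitem{MS} V.G. Maz'ya and T.O. Shaposhnikova, \emph{Theory of Sobolev
multipliers}, Springer, 2009.

\bibitem{Mo} M. Mourgoglou, \emph{Regularity theory and Green's function for
elliptic equations with lower order terms in unbounded domains},
arXiv:1904.04722.

\bibitem{Sa} M.V. Safonov, \emph{Non-divergence elliptic equations of second
order with unbounded drift}, Amer. Math. Soc. Transl. Ser. 2, 229 (2010),
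211--232.

\bibitem{Sk} G. Sakellaris, \emph{Scale invariant regularity estimates for
second order elliptic equations with lower order coefficients in optimal
spaces}, arXiv:2005.14086.

\end{thebibliography}

\end{document}
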